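# Capacitability of Borel Sets for Sobolev–Lorentz Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobolev–Lorentz capacities measure the size of a set by the $L^{p,q}$ norm of the gradient of functions that equal one near it. They are known to be Choquet capacities when they come from a reflexive norm, and Costea asked what happens for $q=1$ and for $p<q\le\infty$. We answer this question for all values of the parameters. The global capacity on $\mathbb R^n$ is a Choquet capacity if and only if $q<\infty$ or $p>n$. The relative capacity is a Choquet capacity in every bounded open set if and only if $1<q<\infty$ or $p>n$. The positive results for $q<\infty$ follow from a continuity theorem for rearrangement-invariant spaces that needs no reflexivity, convexity or strong subadditivity. For $q=\infty$ and $p\le n$, we show that inner and outer capacity are not even comparable on bounded Borel sets.

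## 1. Introduction

We consider subsets $E$ of an open set $\Omega\subseteq\mathbb R^n$, and measure their size by the least cost of a Sobolev function that equals one near $E$. Such a capacity is defined by approximation from the outside. Lower bounds, on the other hand, usually come from measures carried by compact subsets of $E$. It is therefore important to know whether $E$ is *capacitable*, meaning that its capacity is the supremum of the capacities of its compact subsets. By Choquet's theorem [3], all Borel sets are capacitable once the capacity is continuous with respect to non-decreasing sequences of sets.

For costs based on $L^p$, this continuity is classical [1, 12]. One proof uses strong subadditivity. Another passes to a weak limit of almost optimal functions and uses Mazur's lemma, which requires reflexivity and convexity.

Neither proof covers the whole Lorentz scale $L^{p,q}$. The spaces with $q=1$, which are central to borderline regularity theory [13, 16], are not reflexive. Nor are those with $q=\infty$. Moreover, the usual Lorentz quasi-norm is not convex when $q>p$. The corresponding capacities were studied by Costea [5, 6] and by Costea and Maz'ya [7]. In [6], the Choquet property is established in the reflexive and convex cases, and the case $q=1$ is treated for $p\ge n$. Section 5 of that paper asks whether the property holds when $q=1$ or $p<q\le\infty$.

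We make three contributions, which together settle this question for both the global and the relative capacity.

The first is a general continuity theorem. It applies to a class of rearrangement-invariant spaces that contains every $L^{p,q}$ with $q<\infty$, and to every monotone, uniformly continuous cost. We never evaluate the cost at a weak limit. Instead, we keep one of the almost optimal functions, and repair it on the set that it misses by a countable sum of localised pieces of later ones. A finite measure controls the price of this repair. Recording a loss of compactness in a measure is an idea of Lions [15], and joining functions by cut-offs is familiar from $\Gamma$-convergence [8]. The counterpart of our theorem for Hausdorff contents is the increasing sets lemma of Davies [9].

Our second contribution concerns the relative capacity with $q=1$. The continuity theorem covers Lipschitz domains, as well as sets that stay away from the boundary. We show that such a restriction is needed: for each $1<p\le n$, there is a bounded domain that contains a non-capacitable $\sigma$-compact set. The case $p=n$ is included among the positive results for the relative capacity in [6], so our example shows that a hypothesis on $\Omega$ has to be added there.

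Our third contribution concerns $q=\infty$. For $p\le n$, the Choquet property fails in every open set and for every equivalent cost. There are Borel subsets of a fixed cube whose capacity is bounded below, while all their compact subsets have arbitrarily small capacity.

Sections 2 and 3 introduce the capacities and their basic properties. Section 4 contains the positive results, and Sections 5 and 6 the counterexamples. We collect the complete answer in Section 7.

## 2. Sobolev Capacities

We begin with some notation. We write $|A|$ for Lebesgue measure, $\mathbb I_A$ for the indicator of $A$, $\lambda_f(t):=|\{|f|>t\}|$, and $p':=p/(p-1)$. A property holds *near* $E$ if it holds almost everywhere on an open set that contains $E$. By Lindelöf's theorem, it suffices that it holds near each point of $E$. The letter $c$ denotes positive constants that may change from line to line.

### 2.1. Function spaces and costs

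Let $f^*$ be the non-increasing rearrangement of $f$, and $f^{**}(t):=t^{-1}\int_0^tf^*$. For $1<p<\infty$ and $1\le q\le\infty$, let
$$\|f\|_{p,q}:=\|t^{1/p}f^*(t)\|_{L^q(dt/t)}\quad\text{and}\quad\|f\|_{(p,q)}:=\|t^{1/p}f^{**}(t)\|_{L^q(dt/t)}.$$
These functionals are equivalent. The second is a norm on $L^{p,q}$, and this space is reflexive for $1<q<\infty$ [2]. We have that $\|f\|_{p,\infty}=\sup_t t\lambda_f(t)^{1/p}$ and
$$\|f\|_{p,q}^q=p\int_0^\infty t^{q-1}\lambda_f(t)^{q/p}\,dt\quad\text{for }q<\infty.\tag{1}$$

Throughout, $(X,\|\cdot\|)$ is a rearrangement-invariant Banach function space on $\mathbb R^n$ in the sense of [2], such that $\|\mathbb I_A\|\to0$ as $|A|\to0$. In particular, $X$ has the Fatou property. Let $V$ be the Banach space of weakly differentiable functions on $\mathbb R^n$ for which
$$\|u\|_V:=\|u\|+\|\,|\nabla u|\,\|<\infty.$$
For a non-empty open set $\Omega$, let $H(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $V$. By mollification, it contains all Lipschitz functions with compact support in $\Omega$.

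**Definition 1.** A *cost* is a map $J\colon X\times X\to[0,\infty)$ that satisfies the following axioms:

- **J1.** $J(f,g)\le J(f',g')$ whenever $|f|\le|f'|$ and $|g|\le|g'|$;
- **J2.** $J$ is uniformly continuous on bounded sets;
- **J3.** $c^{-1}\|g\|\le J(f,g)\le c(\|f\|+\|g\|)$ and, if $\Omega$ is unbounded, also $c^{-1}\|f\|\le J(f,g)$.

For $u\in V$, we write $J(u):=J(u,|\nabla u|)$.

Due to J3, a family of $[0,1]$-valued functions in $H(\Omega)$ with bounded cost is bounded in $V$.

**Example 1.** Let $X=L^{p,q}$, and let $[\,\cdot\,]$ be either $\|\cdot\|_{p,q}$ or $\|\cdot\|_{(p,q)}$. The *Lorentz costs* are $J(f,g)=[g]$ for bounded $\Omega$, and $J(f,g)=([f]^r+[g]^r)^{1/r}$, with any $r\ge1$, for $\Omega=\mathbb R^n$. Only J2 for the quasi-norm needs an argument. For $0<\eta<1$, we have $(f+g)^*(t)\le f^*((1-\eta)t)+g^*(\eta t)$, and hence
$$\|f+g\|_{p,q}\le(1-\eta)^{-1/p}\|f\|_{p,q}+\eta^{-1/p}\|g\|_{p,q}.$$
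This implies J2. ◇

### 2.2. Two versions of the capacity

**Definition 2.** For compact $K\subset\Omega$, let
$$\operatorname{cap}(K):=\inf\{J(u)\colon u\in C_c^\infty(\Omega),\ u\ge1\text{ near }K\}.$$
For open $G\subseteq\Omega$, let $\operatorname{cap}(G)$ be the supremum of $\operatorname{cap}(K)$ over compact $K\subset G$. For arbitrary $E\subseteq\Omega$, let $\operatorname{cap}(E)$ be the infimum of $\operatorname{cap}(G)$ over open sets $G$ with $E\subseteq G\subseteq\Omega$. We also let
$$\operatorname{Cap}(E):=\inf\{J(u)\colon u\in H(\Omega),\ u=1\text{ near }E\},$$
with $\inf\emptyset=\infty$.

For the Lorentz costs, and up to a $p$-th power, the *relative* Sobolev–Lorentz capacity is $\operatorname{cap}$ for bounded $\Omega$, and the *global* one is $\operatorname{Cap}$ for $\Omega=\mathbb R^n$. All our results cover both versions in both settings.

A set function $\gamma$ on the subsets of $\Omega$ is a *Choquet capacity* if

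- **C1.** $\gamma(E)\le\gamma(F)$ whenever $E\subseteq F$;
- **C2.** $\gamma(\bigcap_jK_j)=\lim_j\gamma(K_j)$ for non-increasing sequences of compact sets;
- **C3.** $\gamma(\bigcup_jE_j)=\lim_j\gamma(E_j)$ for non-decreasing sequences of arbitrary sets.

Choquet's theorem states that every Suslin set, and in particular every Borel set, is then capacitable [3], [14, Theorem 30.13].

## 3. Basic Properties of Sobolev Capacities

A *test function* for a compact set $K$ is a Lipschitz function with values in $[0,1]$ and compact support in $\Omega$ that equals one near $K$.

**Proposition 1.** *Both $\operatorname{cap}$ and $\operatorname{Cap}$ satisfy C1 and C2, and $\operatorname{cap}\le\operatorname{Cap}$. On compact sets, both equal the infimum cost of a test function.*

*Proof.* Truncating a smooth function that is at least one near $K$ gives a test function and does not increase the cost. Every test function belongs to $H(\Omega)$.

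Conversely, suppose that $u\in H(\Omega)$ equals one almost everywhere on an open set $G\supset K$. Choose $\varphi_i\in C_c^\infty(\Omega)$ with $\varphi_i\to u$ in $V$, and $\theta\in C_c^\infty(G\cap\Omega)$ equal to one near $K$. The functions $\theta+(1-\theta)\varphi_i$ equal one near $K$ and converge to $u$ in $V$, so $\operatorname{cap}(K)\le J(u)$. This proves the claim about compact sets, and also that $\operatorname{cap}\le\operatorname{Cap}$.

C1 is immediate. C2 holds because a test function for $\bigcap_jK_j$ is a test function for all but finitely many $K_j$. ∎

So only C3 is at issue. We will derive it from the following two conditions:

- **X1.** bounded subsets of $X$ are uniformly integrable on every bounded set;
- **X2.** there are $s\ge1$ and $c>0$ such that, for each $f\in X$, some $h\ge0$ with $\int h\le1$ satisfies
$$\|f\mathbb I_A\|\le c\|f\|\Big(\int_Ah\Big)^{1/s}\quad\text{for all measurable }A.$$

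Condition X2 is a factorisation property of the kind studied by Pisier [17]. In our examples, it can be checked directly.

**Proposition 2.** *Every $L^{p,q}$ satisfies X1. If $q<\infty$, it also satisfies X2, with $s=\max\{p,q\}$.*

*Proof.* X1 holds because $L^{p,q}$ embeds in $L^r_{\rm loc}$ for $1<r<p$. For X2, scale $f\neq0$ so that $\nu(dt):=t^{q-1}\lambda_f(t)^{q/p}\,dt$ is a probability measure. Let
$$h(x):=\int_0^{|f(x)|}\lambda_f(t)^{-1}\,\nu(dt)\quad\text{and}\quad\rho_A:=\lambda_{f\mathbb I_A}/\lambda_f\in[0,1].$$
By Fubini's theorem, $\int_Ah=\int\rho_A\,d\nu$. By (1), and by Jensen's inequality if $q<p$,
$$\frac{\|f\mathbb I_A\|_{p,q}^q}{\|f\|_{p,q}^q}=\int\rho_A^{q/p}\,d\nu\le\Big(\int_Ah\Big)^{\min\{1,q/p\}}.\qquad∎$$

**Example 2.** Let $X$ be the Orlicz space of a Young function $\Phi$ such that $\Phi(2t)\le2^s\Phi(t)$ for all $t$, and $\Phi(t)/t\to\infty$ as $t\to\infty$. The growth condition gives X1. Since $\Phi(at)\le(2a)^s\Phi(t)$ for $a\ge1$, X2 holds with $h=\Phi(|f|/\|f\|)$. This includes the non-reflexive space $L\log L$. ◇

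Under X2, we have $\|f\mathbb I_{A_k}\|\to0$ whenever $f\in X$ and $\mathbb I_{A_k}\to0$ almost everywhere. So the norm is absolutely continuous, and translations are continuous in $X$. The usual cut-off, mollification and truncation arguments then give the following:

- **H1.** $H(\mathbb R^n)=V$, and $H(\Omega)$ contains every $u\in V$ with compact support in $\Omega$;
- **H2.** $H(\Omega)$ is closed under maxima, and under $u\mapsto(u-\delta)^+$ and $u\mapsto\min\{u,1\}$, where $\delta\ge0$.

We call $\Omega$ *stable* if $H(\Omega)$ contains every almost everywhere limit of a $V$-bounded sequence in $H(\Omega)$.

**Lemma 3.** *Under X1, every bounded sequence in $V$ has a subsequence that converges almost everywhere to an element of $V$. If X2 holds as well, then $\Omega$ is stable in each of the following cases: $\Omega=\mathbb R^n$; $X$ is reflexive; $\Omega$ is a bounded Lipschitz domain.*

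*Proof.* By the theorems of Rellich and Dunford–Pettis, a subsequence converges almost everywhere and in $L^1_{\rm loc}$ to some $u$, and its gradients converge weakly in $L^1_{\rm loc}$. Convex combinations of these gradients converge almost everywhere, so $u\in V$ by the Fatou property.

The stability of $\mathbb R^n$ now follows from H1. If $X$ is reflexive, then so is $H(\Omega)$, and a weak limit point in $H(\Omega)$ must equal $u$. If $\Omega$ is a bounded Lipschitz domain, then $u$ vanishes almost everywhere outside $\Omega$. A partition of unity and small inward translations approximate $u$ in $V$ by functions with compact support in $\Omega$, and H1 applies. ∎

## 4. Continuity with Respect to Non-decreasing Sequences

We call $E\subseteq\Omega$ *tame* if $\Omega$ is stable or if $E$ lies in a compact subset of $\Omega$. Our main positive result is the following.

**Theorem 4.** *Suppose that $X$ satisfies X1 and X2, and consider any cost $J$ and any tame set $E$. Then $\operatorname{cap}(E)=\operatorname{Cap}(E)$, and*
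$$\operatorname{cap}(E)=\lim_j\operatorname{cap}(E_j)$$
*for every non-decreasing sequence of sets $E_j$ with union $E$.*

By Choquet's theorem, applied on $\Omega$ or on a compact subset of it, every tame Suslin set is therefore capacitable. The proof of Theorem 4 rests on two lemmas.

**Lemma 5.** *Consider a finite Borel measure $\pi$, numbers $s\ge1$ and $\eta>0$, and a Borel set $B\subseteq\Omega$ with $\pi(B)<\eta^s$. There are functions $\theta_m\in C_c^\infty(\Omega)$ with values in $[0,1]$ such that some $\theta_m$ equals one near each point of $B$, and*
$$\sum_{m\ge1}\pi(\operatorname{supp}\theta_m)^{1/s}\le3\eta.$$

*Proof.* Choose an open set $O$ with $B\subseteq O\subseteq\Omega$ and $\pi(O)<\eta^s$. Exhaust it by compact sets $K_m\subset\operatorname{int}K_{m+1}$ such that $\pi(O\setminus K_m)\le(2^{-m}\eta)^s$, and let $K_{-1}=K_0=\emptyset$. Choose $\theta_m$ equal to one near $K_m\setminus\operatorname{int}K_{m-1}$ and supported in $O\setminus K_{m-2}$. The sum is then at most $2\eta+\sum_{m\ge3}2^{2-m}\eta=3\eta$. ∎

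**Lemma 6.** *Suppose that $X$ satisfies X1 and X2. Consider functions $u_k\in H(\Omega)$ with values in $[0,1]$, such that $u_k=1$ almost everywhere on an open set $U_k\subseteq\Omega$. If $E$ is tame and each of its points belongs to all but finitely many $U_k$, then*
$$\operatorname{Cap}(E)\le\liminf_kJ(u_k).$$

*Proof.* The hypotheses pass to subsequences. We may therefore assume that $J(u_k)$ converges to a finite limit $\ell$ and, by Lemma 3, that $u_k\to u\in V$ almost everywhere.

If $\Omega$ is stable, let $v:=u$. Otherwise, let $v:=\chi u$, where $\chi\in C_c^\infty(\Omega)$ takes values in $[0,1]$ and equals one near $E$. In both cases $v\in H(\Omega)$, $0\le v\le u$, and $v=u$ near $E$. Fix $\delta,\eta\in(0,1/2)$.

We first raise $u_k$ to the level $v-\delta$. By H2, the function $w_k:=\max\{u_k,(v-\delta)^+\}$ belongs to $H(\Omega)$. With $A_k:=\{u_k<v-\delta\}$, we have
$$w_k\le u_k+v\mathbb I_{A_k}\quad\text{and}\quad|\nabla w_k|\le|\nabla u_k|+|\nabla v|\mathbb I_{A_k}.$$
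Since $\mathbb I_{A_k}\to0$ almost everywhere, X2, J1 and J2 imply that
$$\limsup_kJ(w_k)\le\ell.\tag{2}$$
Moreover, $\|w_k\|_V$ is bounded independently of $k$ and $\delta$.

Next, consider $z_k:=(u_k-u)^+$. These functions are bounded in $V$, take values in $[0,1]$, and converge to zero almost everywhere. Let $h_k$ be the function that X2 associates with $|\nabla z_k|$. Along a further subsequence, the measures $h_k\,dx$ converge vaguely to a finite measure $\pi$. Then $\limsup_k\int_Sh_k\le\pi(S)$ for every compact set $S$.

For any fixed $\theta\in C_c^\infty(\Omega)$ with values in $[0,1]$, we have $\|z_k(\theta+|\nabla\theta|)\|\to0$. Consequently,
$$\limsup_k\|\theta z_k\|_V\le c_1\,\pi(\operatorname{supp}\theta)^{1/s},\tag{3}$$
where $c_1$ does not depend on $\theta$, $\delta$ or $\eta$.

The Borel sets $D_j:=\bigcap_{k\ge j}U_k$ increase to a set $D\supseteq E$. Choose $j_1<j_2<\cdots$ such that $\pi(D\setminus D_{j_i})<(2^{-i}\eta)^s$. Apply Lemma 5, with $2^{-i}\eta$ in place of $\eta$, to each of the sets
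$$B_i:=D_{j_{i+1}}\setminus D_{j_i},$$
and call the resulting functions $\theta_{i,m}$. By (3), there are indices $k(i,m)\ge j_{i+1}$ such that
$$\|\theta_{i,m}z_{k(i,m)}\|_V\le c_1\,\pi(\operatorname{supp}\theta_{i,m})^{1/s}+2^{-i-m}\eta.$$
By H1, the non-negative function
$$\zeta:=\sum_{i,m\ge1}\theta_{i,m}z_{k(i,m)}$$
therefore belongs to $H(\Omega)$, and $\|\zeta\|_V\le(3c_1+1)\eta$.

We claim that $w_k+\zeta\ge1-\delta$ near $E$ for all $k\ge j_1$. Consider any $x\in E$. If $x\in D_{j_1}$, then $w_k\ge u_k=1$ near $x$. Otherwise $x\in B_i$ for some $i$, and some $\theta_{i,m}$ equals one near $x$. Since $x\in U_{k(i,m)}$, we find that, near $x$,
$$\zeta\ge z_{k(i,m)}=1-u=1-v.$$
As $w_k\ge v-\delta$, the claim follows.

So $\min\{1,(w_k+\zeta)/(1-\delta)\}$ belongs to $H(\Omega)$ and equals one near $E$. By J1,
$$\operatorname{Cap}(E)\le J\Big(\frac{w_k+\zeta}{1-\delta}\Big).$$
The argument on the right is within distance $c(\delta+\eta)$ of $w_k$ in $V$. Let $k\to\infty$ and use (2), and then let $\delta,\eta\to0$ and use J2. This gives $\operatorname{Cap}(E)\le\ell$. ∎

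**Proof of Theorem 4.** Consider first a tame open set $G$. Exhaust it by compact sets $K_k$, and choose test functions $u_k$ for $K_k$ with $J(u_k)\le\operatorname{cap}(G)+1/k$. Lemma 6 gives $\operatorname{Cap}(G)\le\operatorname{cap}(G)$.

Every open neighbourhood of a tame set contains a tame open neighbourhood. Together with Proposition 1, this shows that $\operatorname{Cap}=\operatorname{cap}$ on all tame sets.

Now let $E_k$ increase to $E$. We may assume that $\lim_k\operatorname{Cap}(E_k)$ is finite. Choose $u_k\in H(\Omega)$ equal to one near $E_k$, with $J(u_k)\le\operatorname{Cap}(E_k)+1/k$. By H2 and J1, we can take their values in $[0,1]$. Lemma 6 then gives $\operatorname{Cap}(E)\le\lim_k\operatorname{Cap}(E_k)$, and the converse inequality is C1. ∎

When $p>n$, a simpler argument applies to all $q$ and all $\Omega$.

**Proposition 7.** *If $X=L^{p,q}$ with $p>n$, then $\operatorname{cap}=\operatorname{Cap}$ is a Choquet capacity for every $\Omega$ and every cost.*

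*Proof.* Let $E_j$ increase to $E\ne\emptyset$. It suffices to show that $\operatorname{Cap}(E)\le\ell:=\lim_j\operatorname{cap}(E_j)$, and we may assume that $\ell<\infty$.

Let $x_1,x_2,\dots$ be a dense sequence in $E$. Each set $\{x_1,\dots,x_k\}$ lies in some $E_j$, so it has a test function $u_k$ with $J(u_k)\le\ell+1/k$. By Morrey's inequality, with an exponent between $n$ and $p$, the $u_k$ are uniformly equicontinuous.

It follows that $E$ is bounded, because otherwise $|\{u_k\ge1/2\}|\to\infty$, contradicting J3. Hence, for any $\delta>0$ and all large $k$, we have $u_k\ge1-\delta$ near $E$. Dividing by $1-\delta$, truncating and using J2 completes the proof. ∎

## 5. Behaviour near the Boundary when $q=1$

We now show that tameness cannot be dropped from Theorem 4.

**Theorem 8.** *Let $X=L^{p,1}$ with $1<p\le n$, and consider either of the relative Lorentz costs. There are a bounded domain $\Omega$ and a $\sigma$-compact set $E\subset\Omega$ such that*
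$$\operatorname{cap}(E)>\sup\{\operatorname{cap}(K)\colon K\subset E\text{ compact}\}.$$
*In particular, neither $\operatorname{cap}$ nor $\operatorname{Cap}$ satisfies C3.*

Since $\|f\|_{(p,1)}=p'\|f\|_{p,1}$, both costs are constant multiples of the norm
$$N(g):=\int_0^\infty\lambda_g(t)^{1/p}\,dt,$$
and we work with $J(u)=N(\nabla u)$. The example exploits the two ways in which this norm adds. A sum of $M$ disjoint translates of $g$ has norm $M^{1/p}N(g)$, whereas contributions from very different levels $t$ add linearly.

Fix a compact set $C\subset\{x\colon x_n=0,\ |x|\le1\}$ and a probability measure $\mu$ on $C$ such that
$$\mu(B(x,r))\le cr^{n-p}\quad\text{for all }x\text{ and }r>0,\qquad|C_r|\le cr^p\quad\text{for }r\le1.\tag{4}$$
Here and below, a subscript $r$ denotes the open $r$-neighbourhood. For $p=n$, we take a point. For $p<n$, we take a self-similar Cantor set of dimension $n-p<n-1$.

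Let $\kappa_r$ be the infimum of $N(\nabla w)$ over Lipschitz functions $w\colon\mathbb R^n\to[0,1]$ that equal one near $C$ and vanish outside $C_r$. As $r\downarrow0$, these numbers increase to a limit $\kappa$. Taking for $w$ a function of the distance to $C$, we see from (4) that $\kappa<\infty$.

We will use the following standard estimate [10, Lemma 7.16]. If $Q$ is a cube, $w\in W^{1,1}(Q)$, and $w_S$ is the average of $w$ over a set $S\subseteq Q$ with $|S|\ge|Q|/2$, then
$$|w(x)-w_S|\le c\int_Q|\nabla w(y)|\,|x-y|^{1-n}\,dy\quad\text{for almost all }x\in Q,\tag{5}$$
where $c$ depends only on $n$. The next lemma is an instance of Hedberg's argument [11].

**Lemma 9.** *For $\rho>0$, let $\mu^\rho$ be the convolution of $\mu$ with the uniform distribution on $B(0,\rho)$. The potential $g_\rho(y):=\int|x-y|^{1-n}\,d\mu^\rho(x)$ is bounded, and $\|g_\rho\|_{p',\infty}\le c$ with $c$ independent of $\rho$.*

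*Proof.* The potential is bounded because $\mu^\rho$ has a bounded density with compact support. This measure also satisfies the first estimate in (4), with the same constant. If $\mathcal M$ is its Hardy–Littlewood maximal function, then
$$g_\rho(y)=(n-1)\int_0^\infty\mu^\rho(B(y,r))\,r^{-n}\,dr\le c\int_0^\infty\min\{\mathcal M(y),r^{-p}\}\,dr\le c\,\mathcal M(y)^{1/p'}.$$
The weak $(1,1)$ inequality for $\mathcal M$ gives the result. ∎

**Proof of Theorem 8.** For natural numbers $L$ and $M$, to be chosen later, let
$$S:=\bigcup_{i=1}^M\Big(C+\frac iMe_n\Big)\quad\text{and}\quad F:=\bigcup_{i=1}^L(C+20ie_n).$$
Writing $x=(x',x_n)$, let
$$\Omega:=\{x\colon|x'|<4,\ -4<x_n<20L+4\}\setminus S\quad\text{and}\quad E:=(B(0,2)\setminus S)\cup F.$$
Then $S\subset B(0,3/2)$ and $E$ is $\sigma$-compact. The set $\Omega$ is connected because $S$ has dimension less than $n-1$. Fix a Lipschitz function $\theta$ with values in $[0,1]$ that equals one on $B(0,2)$ and vanishes outside $B(0,3)$.

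We first consider a compact set $K\subset E$, which has positive distance from $S$. For small $r$, take an almost optimal function $w$ for $\kappa_r$. Subtract from $\theta$ the $M$ translates of $w$ around $S$, and add the $L$ translates around $F$. These translates have disjoint supports, and the result is a test function for $K$. Hence
$$\operatorname{cap}(K)\le N(\nabla\theta)+(M+L)^{1/p}\kappa.\tag{6}$$

Next, consider an open set $G$ with $E\subseteq G\subseteq\Omega$ and $\operatorname{cap}(G)<\infty$. Choose $\rho\in(0,1)$ such that $\overline{F_\rho}\subset G$. For small $r\in(0,1)$, let $u$ be a test function for the compact set
$$\overline{F_\rho}\cup\big(\overline{B(0,3/2)}\setminus S_r\big)\subset G$$
such that $N(\nabla u)\le\operatorname{cap}(G)+r$. Write $\lambda:=\lambda_{|\nabla u|}$ and $\Lambda:=\operatorname{cap}(G)+1$, and fix $T>0$. We estimate the levels above and below $T$ separately.

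On the $r$-neighbourhood of each of the $M$ translates in $S$, the function $1-u$, extended by zero, is a translate of a competitor for $\kappa_r$. Let $\lambda_i$ be the distribution function of its gradient. By concavity, $(\sum_i\lambda_i)^{1/p}\ge M^{1/p-1}\sum_i\lambda_i^{1/p}$. Since also $\sum_i\lambda_i\le|S_r|$, we obtain
$$\int_T^\infty\lambda^{1/p}\,dt\ge M^{1/p}\kappa_r-T|S_r|^{1/p}.\tag{7}$$

The cubes $Q_i:=20ie_n+(-10,10)^n$, $1\le i\le L$, are disjoint, and $u$ vanishes on at least half of each. Integrate (5) against the translate of $\mu^\rho$ by $20ie_n$, on whose support $u=1$, and sum over $i$. This gives
$$L\le c\int|\nabla u|\,g,\quad\text{where }g:=\sum_{i=1}^L\mathbb I_{Q_i}\,g_\rho(\cdot-20ie_n).$$
By Lemma 9, $\int_Ag\le cL^{1/p'}|A|^{1/p}$ for every measurable $A$. Moreover, $T\lambda(T)^{1/p}\le\Lambda$, so $\int_T^\infty\lambda\,dt\le\Lambda^pT^{1-p}$. The layer cake formula now yields
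$$L\le cL^{1/p'}\int_0^T\lambda^{1/p}\,dt+c\|g_\rho\|_\infty\Lambda^pT^{1-p}.\tag{8}$$

Combine (7) and (8), let $r\to0$, and then let $T\to\infty$. We find that
$$\operatorname{cap}(G)\ge M^{1/p}\kappa+c_0L^{1/p},\tag{9}$$
where $c_0>0$ does not depend on $L$, $M$ or $G$. The same bound therefore holds for $\operatorname{cap}(E)$.

Finally, choose $L$ such that $c_0L^{1/p}\ge N(\nabla\theta)+2$. Since $p>1$, we can then choose $M$ such that $((M+L)^{1/p}-M^{1/p})\kappa\le1$. By (6) and (9), $\operatorname{cap}(E)\ge\operatorname{cap}(K)+1$ for every compact $K\subset E$. The last statement of the theorem follows from Proposition 1, because $E$ is a non-decreasing union of compact sets. ∎

## 6. Behaviour when $q=\infty$

For $q=\infty$, the failure is unrelated to the boundary, and it persists under any equivalent change of the cost.

**Theorem 10.** *Let $X=L^{p,\infty}$ with $1<p\le n$. Consider any $\Omega$, any cost, and any open cube $Q_0$ of side at most one whose closure lies in $\Omega$. There are constants $c_1,c_2>0$ with the following property. For every $\varepsilon\in(0,1)$, there is a non-decreasing sequence of $G_\delta$ sets $E_j\subset Q_0$, with union $E$, such that*

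1. *$\operatorname{cap}(E_j)\le c_1\varepsilon$ for all $j$;*
2. *$\operatorname{cap}(K)\le c_1\varepsilon$ for all compact $K\subset E$;*
3. *$\operatorname{cap}(E)\ge c_2$.*

*In particular, neither $\operatorname{cap}$ nor $\operatorname{Cap}$ is a Choquet capacity.*

Our building blocks are periodic arrays of small balls of critical size, as in the homogenisation of perforated domains [4]. We call them *clouds*.

**Lemma 11.** *Consider $1<p\le n$, $\varepsilon\in(0,1)$, $\tau>0$ and an open cube $Q$ of side at most one. There are an open set $A\subset Q$, a Lipschitz function $f\colon\mathbb R^n\to[0,1]$ and a function $g\ge0$ that vanishes outside $Q$, such that*

- *$f=1$ on $A$, and the support of $f$ lies in $Q$ and has measure at most $\tau$;*
- *$\|\nabla f\|_{p,\infty}\le c\varepsilon$ and $\|g\|_{p',1}\le c/\varepsilon$;*
- *$\operatorname{ess\,inf}_Aw\le w_Q+\int g|\nabla w|$ for all $w\in W^{1,1}(Q)$.*

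*The constant $c$ depends only on $n$ and $p$.*

*Proof.* Divide $Q$ into $m^n$ congruent cubes $P_i$ with centres $x_i$, and let $A:=\bigcup_iB(x_i,r)$. Let $a(r):=r^{1-n/p}$ if $p<n$, and $a(r):=\log(1/r)$ if $p=n$. We determine $r$ by
$$a(r)=m^{n/p}/\varepsilon.$$

If $p<n$, let $f$ decrease linearly from one to zero for $r\le|x-x_i|\le2r$. Then
$$\|\nabla f\|_{p,\infty}\le cr^{-1}(mr)^{n/p}=c\varepsilon,$$
and $mr\to0$ as $m\to\infty$.

If $p=n$, let $f$ decrease from one to zero, linearly in $\log|x-x_i|$, for $r\le|x-x_i|\le\sqrt r$. There $|\nabla f|=2\varepsilon/(m|x-x_i|)$, so again $\|\nabla f\|_{p,\infty}\le c\varepsilon$. In this case $m\sqrt r\to0$. In both cases, the conditions on the support hold for large $m$.

Let $k(y):=\max\{r,|y|\}^{1-n}$. Apply (5) on $P_i$ with $S=P_i$, average over $B(x_i,r)$, and then average over $i$. This gives the last property, with
$$g:=cm^{-n}\sum_i\mathbb I_{P_i}\,k(\cdot-x_i).$$
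Since $|P_i|\le1$, each summand has $L^{p',1}$ norm at most
$$c\int_0^1t^{-1/p}\min\{r^{1-n},t^{1/n-1}\}\,dt\le c\,a(r).$$
The summands are disjoint translates of each other, so $\|g\|_{p',1}\le cm^{-n}m^{n/p'}a(r)=c/\varepsilon$. ∎

We now construct the sets in Theorem 10. A *list* is a finite sequence $(Q_1,I_1),\dots,(Q_L,I_L)$ in which

- the $Q_a$ are distinct open dyadic subcubes of $Q_0$, all of the same size;
- the $I_a$ are pairwise disjoint, finite, non-empty intervals of natural numbers.

There are countably many lists, and we number them by $\nu=1,2,\dots$ For each $\nu$ in turn, we apply Lemma 11 to a cube of the $\nu$-th list, with
$$\tau_\nu:=2^{-\nu}\varepsilon^p\big/\max\{1,\Lambda_1,\dots,\Lambda_{\nu-1}\}^p.$$
Here $\Lambda_\nu$ denotes the Lipschitz constant of the function $f$ obtained at step $\nu$. We translate the result to all cubes of the list, and so obtain clouds $A_{\nu,a}$ with functions $f_{\nu,a}$ and $g_{\nu,a}$. We call $I_a$ the *label* of $A_{\nu,a}$.

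Let $U_i$ be the union of all clouds whose label contains $i$, and let
$$E_j:=\bigcap_{i\ge j}U_i\quad\text{and}\quad E:=\bigcup_jE_j.$$
Each $U_i$ uses at most one cloud from each list, which makes it cheap to cover. A neighbourhood of $E$, however, has to deal with many clouds from the same list. The next two lemmas make this precise.

**Lemma 12.** *Every compact set $K\subset U_i$ has a test function $f$ with $\|f\|_V\le c\varepsilon$, where $c$ depends only on $n$ and $p$.*

*Proof.* Cover $K$ by finitely many clouds whose label contains $i$. They come from different lists. Let $f$ be the maximum of the corresponding functions. Its support has measure at most $\sum_\nu\tau_\nu\le\varepsilon^p$, so $\|f\|_{p,\infty}\le\varepsilon$.

Fix $t>0$. If none of the lists involved has $\Lambda_\nu>t$, then $\lambda_{|\nabla f|}(t)=0$. Otherwise, let $\nu_0$ be the first that does. Earlier lists do not contribute to $\{|\nabla f|>t\}$, so
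$$\lambda_{|\nabla f|}(t)\le(c\varepsilon/t)^p+\sum_{\nu>\nu_0}\tau_\nu\le(c\varepsilon/t)^p+(\varepsilon/\Lambda_{\nu_0})^p\le(c^p+1)(\varepsilon/t)^p.\qquad∎$$

**Lemma 13.** *If $w\in V$ and $w\ge1$ near $E$, then $w\ge1$ almost everywhere on $Q_0$.*

*Proof.* Call an open set $O\subseteq Q_0$ *$t$-low* if $|O\cap\{w<t\}|>0$. For $\delta>0$, call a natural number $\ell$ *$\delta$-blocked* if there are a real $t$, a $t$-low set $O$ and an integer $\ell'\ge\ell$ with the following property: no cloud in $O$ with a label $[\ell,\ell'']$, where $\ell''\ge\ell'$, is $(t+\delta)$-low.

We first show that only finitely many numbers are $\delta$-blocked. Suppose otherwise, and fix $L$. We can then choose $\delta$-blocked numbers $\ell_1<\dots<\ell_L$, with witnesses $(t_a,O_a,\ell'_a)$, such that $\ell'_a<\ell_{a+1}$.

Apply Lebesgue's differentiation theorem at distinct points of the sets $O_a\cap\{w<t_a\}$. This gives distinct dyadic cubes $Q_a\subseteq O_a$, all of the same size, with $w_{Q_a}<t_a$. The pairs $(Q_a,[\ell_a,\ell'_a])$ form a list, say the $\nu$-th.

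By the choice of the witnesses, $w\ge t_a+\delta$ almost everywhere on $A_{\nu,a}$. Lemma 11 therefore gives $\delta\le\int g_{\nu,a}|\nabla w|$ for each $a$. The functions $g_{\nu,a}$ are disjoint translates of each other, so Hölder's inequality for Lorentz spaces implies that
$$L\delta\le\|\nabla w\|_{p,\infty}\Big\|\sum_ag_{\nu,a}\Big\|_{p',1}\le\frac c\varepsilon\,\|\nabla w\|_{p,\infty}\,L^{1/p'}.$$
This is false for large $L$, which proves the claim.

Now suppose that the lemma fails. Then $O_0:=Q_0$ is $t_0$-low for some $t_0<1$. For $m\ge1$, let $\delta_m:=2^{-m}(1-t_0)$ and $t_m:=t_{m-1}+\delta_m<1$. Choose $b_m$ such that no $\ell\ge b_m$ is $\delta_m$-blocked, and let $\ell_1:=b_1$.

Assume that we have a $t_{m-1}$-low set $O_{m-1}$ and a number $\ell_m\ge b_m$. Choose a $t_{m-1}$-low ball of diameter at most $1/m$ whose closure lies in $O_{m-1}$. Since $\ell_m$ is not $\delta_m$-blocked, this ball contains a $t_m$-low cloud $O_m$ whose label has the form $[\ell_m,\ell_{m+1}-1]$, with $\ell_{m+1}\ge b_{m+1}$. This continues the construction.

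We have $\overline{O_m}\subset O_{m-1}$, so the sets $O_m$ share a point $x$. Their labels cover all integers $i\ge\ell_1$, and hence $x\in E_{\ell_1}$. But every neighbourhood of $x$ contains some $O_m$, on which $w<1$ on a set of positive measure. This contradicts the assumption that $w\ge1$ near $E$. ∎

**Proof of Theorem 10.** Lemma 12 and J3 give $\operatorname{cap}(U_j)\le c\varepsilon$. Since $E_j\subseteq U_j$, the first statement follows.

For the second, consider a non-empty compact set $K\subset E$. Let $\mathcal F$ be the convex set of non-negative Lipschitz functions $f$ with compact support in $\Omega$ and $\|f\|_V\le c\varepsilon$, where $c$ is the constant of Lemma 12.

For any probability measure $\mu$ on $K$, we have $\mu(U_i)\to1$. By inner regularity and Lemma 12, some $f\in\mathcal F$ then satisfies $\int f\,d\mu>1/2$. It follows that some $f\in\mathcal F$ exceeds $1/2$ everywhere on $K$. Indeed, otherwise we could separate $\mathcal F$ from the open convex set $\{\varphi\in C(K)\colon\varphi>1/2\}$. This would give a probability measure $\mu$ with $\int f\,d\mu\le1/2$ for all $f\in\mathcal F$. So $\min\{2f,1\}$ is a test function for $K$, and the second statement follows from J3.

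For the third, consider an open set $G$ with $E\subseteq G\subseteq\Omega$ and $\operatorname{cap}(G)<\infty$. Choose test functions $u_k$ for a compact exhaustion of $G$, with $J(u_k)\le\operatorname{cap}(G)+1/k$. By Proposition 2 and Lemma 3, a subsequence converges almost everywhere to some $w\in V$, and $w=1$ almost everywhere on $G$. Lemma 13 then implies that $\int_{Q_0}u_k\to|Q_0|$ along this subsequence.

On the other hand, $\int_{Q_0}u_k\le cJ(u_k)$. This follows from J3, together with Poincaré's inequality if $\Omega$ is bounded. Hence $\operatorname{cap}(G)\ge|Q_0|/c=:c_2$, where $c_2$ does not depend on $\varepsilon$ or $G$.

Finally, take $\varepsilon<c_2/c_1$. By Proposition 1, the Borel set $E$ is capacitable for neither $\operatorname{cap}$ nor $\operatorname{Cap}$. By Choquet's theorem, neither is a Choquet capacity. ∎

## 7. Discussion

Propositions 2 and 7, Lemma 3 and Theorems 4, 8 and 10 determine when the Sobolev–Lorentz capacities are Choquet capacities. The answer is the same for the norm and the quasi-norm, and for $\operatorname{cap}$ and $\operatorname{Cap}$.

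| Parameters | Global capacity | Relative capacity |
|---|---|---|
| $p>n$, $1\le q\le\infty$ | yes | yes |
| $p\le n$, $1<q<\infty$ | yes | yes |
| $p\le n$, $q=1$ | yes | yes in Lipschitz domains; no in some domains |
| $p\le n$, $q=\infty$ | no | no, in every $\Omega$ |

The two endpoints fail for different reasons. For $q=1$, concentration inside $\Omega$ is harmless, and all relatively compact Suslin sets are capacitable. The obstruction is that a limit of almost optimal functions may no longer vanish on the boundary. For $q=\infty$, it is X2 that fails. A function of bounded norm can then spend the same amount at infinitely many scales, and no finite measure controls the repair in Lemma 6.

Our results leave two related questions open. We do not know whether stability of $\Omega$ is necessary for the relative capacity with $q=1$ to be a Choquet capacity. Furthermore, Lemma 6 uses maxima and positive parts, so it does not apply to Sobolev spaces of higher order.
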